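\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\bb}{\mathbf b}
\newcommand{\A}{\mathbf A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\sL}{\mathscr L}
\newcommand{\ep}{\varepsilon}
\newcommand{\xd}{\mathrm d}

\title[Uniqueness forces constant mobilities]
{Uniqueness forces constant mobilities in a controlled nonlocal
Cahn-Hilliard-Reaction-Diffusion model for tumor growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the nonviscous nonlocal Cahn-Hilliard system for tumor growth
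with chemotaxis and two distributed controls. In three dimensions we prove
that its weak solutions are unique for all square-integrable controls if and
only if both mobilities are constant. For every other pair of positive
$C^2$ mobilities, some control produces a continuum of bounded solutions
from a constant initial state. This holds for regular and singular
potentials, for any positive chemotaxis coefficient, and under a mild
condition on the kernel, needed only when both mobilities vary. We also show
that smooth controls, bounded in $L^2$ and arbitrarily close to each other
in $C^k$, can produce states that remain apart. The proof rests on an
oscillating nutrient profile that destabilizes the linearized system
whenever a rank condition on the mobilities holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the state system of an optimal control problem for
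tumor growth. The model goes back to \cite{HZO}, and its nonlocal version
was introduced by Frigeri, Lam and Rocca \cite{FLR}. Let $\varphi$ be the
difference between the volume fractions of tumor and healthy cells, and let
$\sigma$ be the nutrient concentration. In $Q:=(0,T)\times\Omega$ they solve
\begin{align}
\label{eq1}&\partial_t\varphi-\div(m(\varphi)\nabla\mu)=R-u,\\
&R=P(\varphi)(\sigma+\chi(1-\varphi)-\mu),\\
&\mu=(J*1)\varphi-J*\varphi+\psi'(\varphi)-\chi\sigma,\\
\label{eq4}&\partial_t\sigma-\div[n(\varphi)\nabla(\sigma+\chi(1-\varphi))]=-R+w,
\end{align}
with no-flux boundary conditions and given initial data. Here $J$ is the
interaction kernel, $\psi$ the potential, $P$ the proliferation function,
$\chi>0$ the chemotaxis coefficient, and $m,n$ are the mobilities. The
controls $u,w$ represent therapies, and their cost is usually measured in
$L^2(Q)$.

Variable mobilities are part of the model. A common choice for the cells is
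$m(s)=1-s^2$, while $n$ may interpolate between the diffusivities of the
nutrient in the two tissues \cite{GLSS}. The existence theory of \cite{FLR}
covers both. Uniqueness, however, is proved there only for $m=n=1$, or for
$n=1$ and $\chi=0$, and the authors point out that their estimates do not
seem to control the term $\chi m(\varphi)\nabla\sigma$. The strong
well-posedness and control theory with full chemotaxis in
\cite{SS,For1,For2} is developed for constant mobilities, in the first two
works with additional regularizing terms. Davoli, Rocca, Scarpa and
Trussardi \cite{DRST} prove nonlocal-to-local convergence of the viscous
system for variable mobilities, but return to constant ones as soon as they
need a control-to-state map. It is natural to ask whether this recurring
hypothesis is only technical.

We show that, without viscosity, it is necessary. Theorem~\ref{th:nonuniq}
gives a continuum of bounded weak solutions with the same constant initial
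datum and the same controls, as soon as
\begin{equation}\label{rank}
 m\,(n')^2+\big(m(\psi''+J*1)-n\big)m'n'-\chi^2n\,(m')^2\neq0
\end{equation}
at one point of $\Omega$ and one value of $\varphi$. The mobilities are
given in advance, and the examples above are included. The controls belong
to $L^q(Q)$ for all $q<1+d/2$, where $d$ is the dimension. For $d=3$ this
leads to Theorem~\ref{th:iff}: the control-to-state map is single-valued on
$L^2(Q)^2$ exactly when $m$ and $n$ are constant. Finally,
Theorem~\ref{th:smooth} shows that restricting to smooth controls does not
restore stability on bounded subsets of $L^2(Q)^2$.

Let us state the limits of these results. The controls in
Theorem~\ref{th:nonuniq} are unbounded near one point of $Q$ and need not
have a sign. They enter additively, which is the case $h\equiv1$ of
\cite{DRST}. We do not decide uniqueness for bounded controls, and we make
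no claim about the viscous system.

Deducing non-uniqueness from an instability in similarity variables is the
strategy of Jia and \v Sver\'ak \cite{JS}. It was carried out with external
forces by Vishik \cite{Vis} and by Albritton, Bru\'e and Colombo
\cite{ABC1,ABC2}, and for the Keller-Segel system in \cite{LP}. Other
non-uniqueness results concern cross-diffusion systems without
self-diffusion \cite{CJSY,EP} and nonconvex gradient flows \cite{Yan}. In
contrast, our system is uniformly parabolic along the solutions we
construct, and its local part has a uniformly convex entropy.

The new ingredient is the instability, Theorem~\ref{th:inst}. In the spirit
of Pli\'s' counterexamples to unique continuation \cite{Pl}, we prescribe a
growing solution of the linearized system and recover the nutrient gradient
by a division. The quotient is singular where the perturbation of $\varphi$
vanishes. We remove each singularity by making the zero set oscillate
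rapidly inside a thin layer. The mean effect of the oscillation is nonzero
precisely under \eqref{rank}.

Section~\ref{sec:set} contains the assumptions and two uniqueness criteria.
The instability is proved in Section~\ref{sec:inst} and transferred to the
state system in Section~\ref{sec:non}. Section~\ref{sec:con} draws the
consequences for the control-to-state map.

\section{Setting and preliminary results}\label{sec:set}

Throughout, $\Omega\subset\R^d$, $d=2,3$, is a smooth bounded domain,
$H:=L^2(\Omega)$ and $V:=H^1(\Omega)$. Convolutions are taken over $\Omega$.
We make the following assumptions.
\begin{enumerate}[label={\bf A\arabic*}]
\item The kernel $J\in W^{1,1}_{\rm loc}(\R^d)$ is even. We set
$a:=J*1\in W^{1,\infty}(\Omega)$.
\item There is an open interval $I$ such that $\psi\in C^4(I)$ and
\[
 \psi''(s)+a(x)>\chi^2>0\qquad\forall\,(x,s)\in\overline\Omega\times I.
\]
\item The mobilities $m,n\in C^2(I)$ are positive, and $P:I\to[0,+\infty)$
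is locally Lipschitz.
\end{enumerate}
The inequality in {\bf A2} is the parabolicity condition used in
\cite{FLR,DRST}. The choice $I=(-1,1)$ allows logarithmic potentials and
mobilities vanishing at $\pm1$.

Write $U=(\varphi,\sigma)$, let $e_1,e_2$ be the standard basis of $\R^2$,
and set
\[
 \D(x,s):=\begin{pmatrix}m(s)&0\\0&n(s)\end{pmatrix}
 \begin{pmatrix}\psi''(s)+a(x)&-\chi\\-\chi&1\end{pmatrix},\qquad
 \mathcal K\varphi:=\varphi\nabla a-\nabla J*\varphi .
\]
The operator $\mathcal K$ is bounded on every $L^p(\Omega)$ and vanishes on
constants. System \eqref{eq1}--\eqref{eq4} becomes
\begin{equation}\label{sys}
 \partial_tU=\div\big(\D(x,\varphi)\nabla U+e_1m(\varphi)\mathcal K\varphi\big)
 +R(U)(e_1-e_2)+(-u,w).
\end{equation}
Given $u,w\in L^2(0,T;V^*)$, a \emph{weak solution} is a pair
$U\in H^1(0,T;V^*)^2\cap L^2(0,T;V)^2$ such that $\varphi$ takes values in a
compact subset of $I$ and \eqref{sys} holds against all test functions in
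$V^2$. Then $\mu\in L^2(0,T;V)$, so $\mu$ and $\sigma+\chi(1-\varphi)$ are
admissible test functions and the energy identity holds.

The first criterion below is a variant of \cite[Thm.~2.2]{FLR}. The second
follows from the usual relative entropy argument, see e.g.\ \cite{GHJ}.

\begin{proposition}[Uniqueness criteria]\label{pr:uniq}
Assume {\bf A1}--{\bf A3}. Two weak solutions $U,\overline U$ with the same
initial datum and the same controls coincide in each of the following cases:
\begin{enumerate}[label={\rm(\roman*)}]
\item $m$ and $n$ are constant;
\item $\nabla\overline U\in L^p(Q)$ and $u,w\in L^{p/2}(Q)$ for some $p>d+2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathfrak h(x,U):=\psi(\varphi)+\frac12a\varphi^2+\frac12\sigma^2-\chi\sigma\varphi$.
By {\bf A2}, this function is uniformly convex on the convex hull of the
ranges of the solutions. Set $Z:=U-\overline U$ and
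$\Xi:=\nabla_U\mathfrak h(U)-\nabla_U\mathfrak h(\overline U)$. Then
\[
 \Xi\cdot Z\geq c|Z|^2,\quad |\Xi|\leq C|Z|,\quad
 |R(U)-R(\overline U)|\leq C\big((1+|\overline\sigma|)|Z|+|J*Z_1|\big).
\]

(i) Let $\mathcal G:V^*\to V$ be the inverse Riesz map. Test the difference
of the equations with $(\mathcal GZ_1/m,\mathcal GZ_2/n)$. Using
$\|J*Z_1\|_V\leq C\|Z\|_H$ and $V\hookrightarrow L^6(\Omega)$, we get
\[
 \frac{\xd}{\xd t}\Big(\frac{\|Z_1\|^2_{V^*}}{2m}+\frac{\|Z_2\|^2_{V^*}}{2n}\Big)
 +c\|Z\|_H^2\leq C(1+\|\overline\sigma\|_{L^3})\|Z\|_H\|Z\|_{V^*}.
\]
The Young and Gronwall inequalities give $Z=0$.

(ii) The quantity
$E:=\int_\Omega[\mathfrak h(U)-\mathfrak h(\overline U)-\nabla_U\mathfrak h(\overline U)\cdot Z]$
is comparable to $\|Z\|_H^2$, and the chain rule gives
\[
 E'=\langle\partial_tZ,\Xi\rangle+\langle\partial_t\overline\varphi,\rho\rangle,
 \qquad \rho:=\psi'(\varphi)-\psi'(\overline\varphi)-\psi''(\overline\varphi)Z_1 .
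\]
With $g:=1+|\nabla\overline U|$ we have $|\rho|\leq C|Z|^2$,
$|\nabla\rho|\leq C(|Z||\nabla Z|+g|Z|^2)$ and
$|\nabla Z|\leq C(|\nabla\Xi|+g|Z|)$. Inserting the equations, we obtain
\[
 E'+c\|\nabla Z\|_H^2\leq C\int_\Omega G|Z|^2,\qquad
 G:=g^2+|\overline\sigma|+|u|\in L^{p/2}(Q).
\]
By the Gagliardo-Nirenberg inequality, the right-hand side is at most
$\frac c2\|Z\|_V^2+C\|G\|_{L^{p/2}(\Omega)}^{p/(p-d)}\|Z\|_H^2$. Since
$p/(p-d)\leq p/2$, the Gronwall lemma applies.
\end{proof}

Our last assumption is the rank condition.
\begin{enumerate}[label={\bf B}]
\item There are $x_0\in\Omega$ and $\varphi_*\in I$ at which \eqref{rank}
holds.
\end{enumerate}
Under {\bf B} we translate so that $x_0=0$, and we set
\[
 \D_*:=\D(0,\varphi_*),\qquad
 \bb:=\partial_s\D(x,\varphi_*)e_2=(-\chi m'(\varphi_*),n'(\varphi_*)).
\]
The matrix $\D_*$ has positive trace and determinant, and its off-diagonal
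entries are negative. Hence it has two distinct positive eigenvalues
$\kappa_1,\kappa_2$, and $e_2$ is not an eigenvector. A direct computation
shows that $\det(\bb,\D_*\bb)$ is $\chi$ times the left-hand side of
\eqref{rank}. Thus {\bf B} says that $\bb$ is neither zero nor an
eigenvector of $\D_*$.

\section{Instability of the linearized system}\label{sec:inst}

We linearize the principal part of \eqref{sys} at a state
$(\varphi_*,\sigma_*+\Sigma)$ and freeze $x=0$ in $\D$. This gives
\begin{equation}\label{lin}
 \partial_tY=\D_*\Delta Y+\bb\,\div(Y_1\nabla\Sigma)
 \qquad\text{in }\R^d\times(0,+\infty).
\end{equation}

\begin{theorem}[Instability]\label{th:inst}
Assume {\bf A1}--{\bf A3} and {\bf B}, and let $\lambda\geq1$. There exist
$\Lambda>1$ and $S\in C^\infty(\R^d\times\R)$, supported in
$\overline{B_2}\times\R$ and $(\log\Lambda)$-periodic in the last variable,
with the following property. For
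\begin{equation}\label{Sigma}
 \Sigma(x,t):=S(x/\sqrt t,\log t),
\end{equation}
system \eqref{lin} has a smooth solution $Y$ such that $Y(\cdot,1)\neq0$,
$|Y|\leq Ct^\lambda$, and $Y(\sqrt\Lambda x,\Lambda t)=\Lambda^\lambda Y(x,t)$.
\end{theorem}

The proof takes up Subsections~\ref{ss:div}--\ref{ss:glue}.

\subsection{Reduction to a division problem}\label{ss:div}
Let $\D^\sharp:=(\kappa_1+\kappa_2)\mathrm{Id}-\D_*$ and
$\mathcal P:=(\partial_t-\kappa_1\Delta)(\partial_t-\kappa_2\Delta)$. Given a
vector field $\A$ on $\R^d\times(0,+\infty)$, set
\[
 Y:=(\bb\,\partial_t-\D^\sharp\bb\,\Delta)\div\A .
\]
Since $\D_*\D^\sharp=\kappa_1\kappa_2\mathrm{Id}$, we have
$(\partial_t-\D_*\Delta)Y=\bb\div(\mathcal P\A)$. Hence \eqref{lin} holds if
\begin{equation}\label{division}
 \mathcal P\A=Y_1\nabla\Sigma,\qquad\text{where}\quad
 Y_1=(\alpha\partial_t+\beta\Delta)\div\A ,
\end{equation}
with $\alpha:=\bb_1$ and $\beta:=-(\D^\sharp\bb)_1$. The number
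$\alpha\kappa_1+\beta$ is the first component of $(\D_*-\kappa_2)\bb$. By
{\bf B} this vector is nonzero, so it is an eigenvector of $\D_*$ and is not
parallel to $e_2$. Exchanging the two eigenvalues, we conclude that
\begin{equation}\label{nondeg}
 (\alpha\kappa_1+\beta)(\alpha\kappa_2+\beta)\neq0 .
\end{equation}

We take $\A=t^{\lambda+3/2}A(r,\theta)\,x/|x|$, where $r:=|x|/\sqrt t$ and
$\theta:=\log t$. Then
\[
 Y_1=t^\lambda\,\cV A,\qquad
 \mathcal P\A=t^{\lambda-1/2}(\cN A)\,x/|x|,
\]
for differential operators $\cV,\cN$ whose coefficients are smooth functions
of $r>0$. Give weight one to $\partial_r$ and weight two to
$\partial_\theta$. Up to terms of weight at most two and three respectively,
$\cV$ and $\cN$ equal
\[
 \cV_0:=\partial_r(\alpha\partial_\theta+\beta\partial_r^2),\qquad
 \cN_0:=(\partial_\theta-\kappa_1\partial_r^2)(\partial_\theta-\kappa_2\partial_r^2).
\]
We look for $A$, periodic in $\theta$, such that $\cN A/\cV A$ is smooth.

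\subsection{A self-similar potential}\label{ss:ss}
Let $\Gamma$ be the heat kernel with diffusivity $\kappa_1$, and let
\[
 \Phi(x,t):=\int_0^t(t-t')^{\lambda+1+d/2}\,\Gamma(x,t')\,\xd t' .
\]
For $x\neq0$ we have $\partial_t\Phi=\kappa_1\Delta\Phi$ and
$\partial_t^2\Phi>0$. The field $\nabla\Phi$ has the above form, with $A$
independent of $\theta$ and with Gaussian decay in $r$. For this field,
$\mathcal P\A=0$ and
$Y_1=(\alpha\kappa_1+\beta)\kappa_1^{-2}\partial_t^2\Phi\neq0$.

Multiply $\nabla\Phi$ by a smooth function of $r$ that vanishes near $0$ and
equals one for $r\geq1$. Then add $\ep\,\omega_0(r)\mathbf B$, where
$\omega_0$ is smooth, equals one on $[0,1]$ and vanishes for $r\geq2$, and
\[
 \mathbf B:=t^{\lambda+1}x\quad\text{if }\alpha\neq0,\qquad
 \mathbf B:=t^\lambda|x|^2x\quad\text{if }\alpha=0 .
\]
On $[0,1]$ this adds a nonzero constant multiple of $\ep$ to $\cV A$. By
Sard's theorem, for almost every small $\ep\neq0$ the resulting profile
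$A_0(r)$ has the following properties:
\begin{itemize}
\item $\cV A_0$ has finitely many zeros, all simple and contained in $(0,1)$;
\item $\cN A_0=0$ for $r\geq2$;
\item $\A=\ep\mathbf B$ for small $r$.
\end{itemize}
It remains to correct $A_0$ near each zero of $\cV A_0$.

\subsection{The oscillating layer}
In this subsection $\cV_0$ and $\cN_0$ act on functions of $(\xi,s)$ in
place of $(r,\theta)$. Fix $\varrho\in C_c^\infty(-2,2)$ with $\varrho=1$ on
$[-1,1]$.

\begin{lemma}\label{le:layer}
For every $N\in\R$ there are smooth functions $\xi_0(s)$ and $\Psi(\xi,s)$,
$2\pi$-periodic in $s$, with $|\xi_0|\leq\frac14$ and
\begin{align}
\label{lay1}
 &(\xi-\xi_0)(\xi+\cV_0\Psi)\geq\tfrac12(\xi-\xi_0)^2&&\text{on }\R^2,\\
\label{lay2}
 &\cN_0\Psi=N&&\text{on the curve }\xi=\xi_0(s).
\end{align}
On each of the half-lines $\pm\xi\geq2$, the function $\Psi$ is a polynomial
in $\xi$ of degree at most three, independent of $s$.
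\end{lemma}

\begin{proof}
If $\beta=0$, take $\xi_0=0$ and
$\Psi=N\xi^4\varrho(\xi)/(24\kappa_1\kappa_2)$.

Let $\beta\neq0$. For a small $\ep>0$, set $\xi_0:=\ep\sin s$,
$c:=\dot\xi_0$ and $\zeta:=\xi-\varrho(\xi)\xi_0(s)$. Choose a smooth even
function $\Theta$ such that $\Theta(\zeta)=\zeta^6/120$ near $0$,
$\Theta'''>0$ on $(0,+\infty)$, and $\Theta'''=1$ on $[\frac12,+\infty)$. Put
$\Psi_2:=\Theta(\zeta)/\beta$. For $|\xi|\leq1$ we have
\[
 \cV_0\Psi_2=\Theta'''(\zeta)-\tfrac\alpha\beta\,c\,\Theta''(\zeta),
\]
and $|\Theta''|\leq C|\Theta'''|$ on $[-2,2]$. For $|\xi|\geq1$ we have
$\cV_0\Psi_2=\operatorname{sign}\xi+O(\ep)$. We can therefore fix $\ep$ so
that $(\xi-\xi_0)\cV_0\Psi_2\geq0$ everywhere and
\begin{equation}\label{steep}
 (\xi-\xi_0)\cV_0\Psi_2\geq c_0(\xi-\xi_0)^4\qquad\text{for }|\xi|\leq2,
\end{equation}
with $c_0>0$. Moreover, $\cN_0\Psi_2=0$ on the curve, since $\Psi_2$
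vanishes there to order six.

Next let $\Psi_1:=\varrho(\xi)\sum_{j=0}^4p_j(s)\zeta^j/j!$, with $p_2=0$.
On the curve,
\begin{align*}
 \cV_0\Psi_1&=\alpha\dot p_1+\beta p_3,\qquad
 \partial_\xi\cV_0\Psi_1=-\alpha cp_3+\beta p_4,\\
 \cN_0\Psi_1&=\ddot p_0-\dot cp_1-2c\dot p_1+(\kappa_1+\kappa_2)cp_3+\kappa_1\kappa_2p_4 .
\end{align*}
For a constant $K$, choose
\[
 p_1:=-K\beta\xi_0,\qquad p_3:=K\alpha c-\xi_0/\beta,\qquad
 p_4:=\alpha cp_3/\beta .
\]
Then $\cV_0\Psi_1=-\xi_0$ and $\partial_\xi\cV_0\Psi_1=0$ on the curve. The
means of $c^2$, $\dot c\xi_0$ and $c\xi_0$ over a period are $\ep^2/2$,
$-\ep^2/2$ and $0$. Hence the mean of $\cN_0\Psi_1-\ddot p_0$ along the
curve is
\[
 \frac{K\ep^2}2\Big(\beta+(\kappa_1+\kappa_2)\alpha+\kappa_1\kappa_2\frac{\alpha^2}\beta\Big)
 =\frac{K\ep^2}{2\beta}(\alpha\kappa_1+\beta)(\alpha\kappa_2+\beta).
\]
By \eqref{nondeg} we can choose $K$ so that this mean equals $N$. There is
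then a periodic $p_0$ for which $\cN_0\Psi_1=N$ on the whole curve.

Finally, let $\Psi:=\Psi_1+L\Psi_2$, which satisfies \eqref{lay2} for every
$L$. The function $\xi_0+\cV_0\Psi_1$ is bounded in modulus by
$C(\xi-\xi_0)^2$ for $|\xi|\leq2$, and by $\ep$ for $|\xi|\geq2$. Together
with \eqref{steep}, this gives \eqref{lay1} for large $L$.
\end{proof}

\subsection{Removal of the singularities}\label{ss:glue}
Let $r_0$ be a zero of $\cV A_0$ and let $g_0:=(\cV A_0)'(r_0)\neq0$. Choose
$\rho>0$ so that $|\cV A_0|\geq\frac12|g_0||r-r_0|$ for
$|r-r_0|\leq2\rho$. We require these intervals to lie in $(0,1)$ and to be
disjoint for different zeros. Apply Lemma~\ref{le:layer} with
$N:=-\cN A_0(r_0)/g_0$. For small $\delta>0$, set on this interval
\[
 A_\delta:=A_0+g_0\,\delta^4\varrho\Big(\frac{r-r_0}\rho\Big)\Psi(\xi,s),
 \qquad \xi:=\frac{r-r_0}\delta,\quad s:=\frac\theta{\delta^2}.
\]
Since $\Psi$ is a cubic polynomial for large $|\xi|$, all derivatives of
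$A_\delta-A_0$ of weight at most three are $O(\delta)$. Hence there is
$M\geq2$, independent of $\delta$, such that $\cV A_\delta\neq0$ where
$|\xi|\geq M$. On $|\xi|\leq M$, as $\delta\searrow0$,
\[
 (g_0\delta)^{-1}\cV A_\delta\to\xi+\cV_0\Psi,\qquad
 \cN A_\delta\to g_0(\cN_0\Psi-N),
\]
uniformly with all derivatives in $(\xi,s)$. By \eqref{lay1} and the
implicit function theorem, the zero set of $\cV A_\delta$ in our interval is
a smooth periodic curve $\xi=\xi_\delta(s)$. On it
$\partial_r\cV A_\delta\neq0$, and $\xi_\delta\to\xi_0$ in $C^\infty$. Let
$q_\delta(s)$ be the value of $\cN A_\delta$ on this curve. By \eqref{lay2},
$q_\delta\to0$ in $C^\infty$. We define
\[
 A:=A_\delta-\frac{\delta^4q_\delta(s)}{24\kappa_1\kappa_2}
 (\xi-\xi_\delta(s))^4\varrho(\xi).
\]
The last term vanishes to order four on the curve. The operator $\cV$ has
order at most three, and the only term of order four in $\cN$ is
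$\kappa_1\kappa_2\partial_r^4$. Therefore $\cV A=\cN A=0$ on the curve.
Moreover, $\delta^{-1}\cV(A-A_\delta)\to0$ in $C^1$ with respect to
$(\xi,s)$. For small $\delta$, then, $\cV A$ has no other zero in the
interval, and $\partial_r\cV A\neq0$ on the curve.

We do this at every zero with the same $\delta$, and set $A:=A_0$ elsewhere.
The quotient $G:=\cN A/\cV A$ extends to a smooth function, which is
$2\pi\delta^2$-periodic in $\theta$ and vanishes for $r\geq2$. For small $r$
it is an odd polynomial in $r$, because $\A=\ep\mathbf B$ there. Hence
\[
 S(y,\theta):=-\int_{|y|}^{+\infty}G(r,\theta)\,\xd r
\]
is smooth, and \eqref{division} holds. This proves Theorem~\ref{th:inst}
with $\Lambda:=e^{2\pi\delta^2}$. \qed

\subsection{The fastest growing mode}
For the nonlinear problem we need the solution of \eqref{lin} with the
largest exponent.

\begin{proposition}\label{pr:top}
Let $\Sigma$ be as in Theorem~\ref{th:inst}. There is $\omega\geq\lambda$
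with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item A continuous weak solution of \eqref{lin} on $\R^d\times(0,t_1]$ with
$|Y|\leq Ct^{\omega+1/4}$ vanishes identically.
\item There is a smooth real solution $W$ of \eqref{lin} such that, for all
$i,j\geq0$,
\begin{equation}\label{Wbound}
 |\partial_t^i\nabla^jW|\leq C_{ij}\,t^{\omega-i-j/2}e^{-c|x|^2/t}.
\end{equation}
Moreover, $W_1\geq c\,t^\omega$ on a sequence of nonempty open sets $O_k$
shrinking to $(x,t)=(0,0)$. Here $c>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Bounded solutions of \eqref{lin} are characterized by
\begin{equation}\label{duh}
 Y(t)=e^{(t-t_0)\D_*\Delta}Y(t_0)
 +\int_{t_0}^te^{(t-t')\D_*\Delta}\,\bb\div(Y_1\nabla\Sigma)(t')\,\xd t' .
\end{equation}
This defines evolution operators $\mathcal T(t,t_0)$ on
$L^\infty(\R^d;\mathbb C^2)$ for $t\geq t_0>0$. Set
\[
 (\mathcal Mf)(x):=(\mathcal T(\Lambda,1)f)(\sqrt\Lambda x).
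\]
The first term in \eqref{duh} contributes to $\mathcal M$ an operator with
bounded powers. The second contributes a compact operator: as
$\nabla\Sigma$ has compact support, it maps the unit ball to functions that
are uniformly H\"older continuous and decay uniformly at infinity. So the
essential spectral radius of $\mathcal M$ is at most one. By
Theorem~\ref{th:inst}, $\Lambda^\lambda$ is an eigenvalue. The spectral
radius is therefore $\Lambda^\omega$ with $\omega\geq\lambda$, and there is
an eigenvalue $z$ with $|z|=\Lambda^\omega$.

System \eqref{lin} is invariant under
$(x,t)\mapsto(\sqrt\Lambda x,\Lambda t)$. The spectral radius formula thus
gives $\|\mathcal T(t,t_0)\|\leq C(t/t_0)^{\omega+1/8}$. Letting
$t_0\searrow0$ proves (i).

An eigenfunction for $z$ generates a solution $\cW$ on
$\R^d\times(0,+\infty)$ with $\cW(\sqrt\Lambda x,\Lambda t)=z\cW(x,t)$, so
that $|\cW|\leq Ct^\omega$. Let $t_0\searrow0$ in \eqref{duh}. Since
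$\nabla\Sigma(t')$ is supported in $|x|\leq2\sqrt{t'}$, we obtain the
Gaussian bound \eqref{Wbound} for $\cW$, and interior estimates give it for
the derivatives. The same formula shows that $\cW_1\not\equiv0$. Normalize
so that $\cW_1=1$ at some point, and let $O\Subset\R^d\times(0,+\infty)$ be
a neighborhood of that point on which $|\cW_1-1|\leq\frac14$. For infinitely
many $k\in\mathbb N$ we have $|(z/|z|)^{-k}-1|\leq\frac18$. For these $k$,
the function $W:=\operatorname{Re}\cW$ satisfies
$W_1\geq\frac12\Lambda^{-k\omega}$ on
$\{(\Lambda^{-k/2}x,\Lambda^{-k}t):(x,t)\in O\}$. This proves (ii).
\end{proof}

\section{Non-uniqueness for the state system}\label{sec:non}

\begin{theorem}[Non-uniqueness]\label{th:nonuniq}
Assume {\bf A1}--{\bf A3} and {\bf B}, and let $T>0$ and $\sigma_*\in\R$.
There exist controls
\[
 u,w\in L^2(0,T;V^*)\cap L^q(Q)\qquad\forall\,q\in[1,1+d/2),
\]
and a family $(U^c)_{c\in[0,1]}$ of bounded weak solutions with these
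controls, such that $U^c(0)=(\varphi_*,\sigma_*)$ for every $c$. The
components $\varphi^c$ are pairwise different, and $\nabla U^c\in L^p(Q)$
for every $p<d+2$.
\end{theorem}

Both exponents match those of Proposition~\ref{pr:uniq}(ii), up to the
endpoint.

It suffices to prove the theorem for small $T$. Indeed, the constant state
$U_*:=(\varphi_*,\sigma_*)$ is stationary under the constant controls
$u=w=R(U_*)$, so the construction can be postponed to the end of the time
interval. We fix $\lambda\geq1$, take $\Sigma,\omega,W$ from
Section~\ref{sec:inst}, and set $\gamma:=\omega+\frac14$. We also fix
$\eta\in C_c^\infty(\Omega)$ equal to one near the origin, and assume $T$ so
small that $\eta=1$ on $B_{2\sqrt T}$.

\subsection{Uniform estimates}
For $x\in\overline\Omega$ and $t\in(0,T]$, let
$Q(x,t):=(t/2,t)\times(\Omega\cap B_{\sqrt t}(x))$. We use the weighted
norms
\[
 [g]_\nu:=\sup_{x,t}\,t^{-\nu}\Big(\frac1{|Q(x,t)|}\int_{Q(x,t)}|g|^6\Big)^{1/6},
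 \qquad
 \|Y\|_\nu:=\sup_Q\,t^{-\nu}|Y|+[\nabla Y]_{\nu-1/2}.
\]
Consider the operator
\[
 \sL Y:=\partial_tY-\div\big(\D(x,\varphi_*)\nabla Y+\bb\,Y_1\nabla\Sigma\big).
\]
The equation $\sL Y=\div F+f$ is always understood against test functions
in $V^2$, that is, with the conormal boundary condition.

We use the $L^p$ theory for parabolic systems in divergence form, see
\cite{DZ}. On a smooth domain, for strongly elliptic, uniformly continuous
leading coefficients and bounded lower-order ones, the conormal problem with
$F,f\in L^p$, $1<p<\infty$, and zero initial datum is uniquely solvable, and
$Y,\nabla Y$ are bounded in $L^p$ by the data. This applies here because
$\D(x,\varphi_*)$ is conjugate, by a constant diagonal matrix, to a
symmetric uniformly positive matrix. We localize this estimate and use the
parabolic embedding for $p=6>d+2$. After rescaling $Q(x,t)$ to unit size, we
obtain
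\begin{equation}\label{local}
 \|Y\|_{C^{0,\varsigma}}+\|\nabla Y\|_{L^6}
 \leq C\big(\|Y\|_{L^\infty}+\|F\|_{L^6}+\|f\|_{L^6}\big)
\end{equation}
for some $\varsigma>0$. The norms on the right are taken on the rescaling of
$(t/4,t)\times(\Omega\cap B_{2\sqrt t}(x))$. The constant does not depend on
$(x,t)$, since $|\nabla\Sigma|\leq Ct^{-1/2}$.

\begin{lemma}\label{le:inv}
There are $T_0,C>0$ with the following property. If $T\leq T_0$ and
$[F]_{\gamma-1/2}+[f]_{\gamma-1}<\infty$, then $\sL Y=\div F+f$ has a unique
solution with $\|Y\|_\gamma<\infty$, and
\begin{equation}\label{inv}
 \|Y\|_\gamma\leq C\big([F]_{\gamma-1/2}+[f]_{\gamma-1}\big).
\end{equation}
If $F$ and $f$ vanish for $t\leq t_1$, so does $Y$.
\end{lemma}

\begin{proof}
We first prove \eqref{inv} for every solution with $\|Y\|_\gamma<\infty$. By
\eqref{local} it suffices to bound $\sup t^{-\gamma}|Y|$. If this is not
possible, there are $T_k\to0$ and solutions $Y_k$ on $(0,T_k)$ with
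$\sup t^{-\gamma}|Y_k|=1$, whose data tend to zero in the above norms.
Choose $(x_k,t_k)$ with $|Y_k(x_k,t_k)|\geq\frac12t_k^\gamma$, and set
\[
 \widetilde Y_k(x,t):=t_k^{-\gamma}Y_k(x_k+\sqrt{t_k}\,x,\,t_kt),\qquad 0<t\leq1 .
\]
By \eqref{local}, a subsequence converges locally uniformly for
$t\in(0,1]$, and the gradients converge weakly. The limit $\widetilde Y$
satisfies $|\widetilde Y|\leq t^\gamma$ and $|\widetilde Y(0,1)|\geq\frac12$.
Passing to a further subsequence, we are in one of two cases.

Suppose that $x_k/\sqrt{t_k}$ converges. We may assume that $\log t_k$
converges modulo $\log\Lambda$. After a translation and a parabolic
dilation, $\widetilde Y$ then solves \eqref{lin}, and it vanishes by
Proposition~\ref{pr:top}(i).

Suppose that $|x_k|/\sqrt{t_k}\to\infty$ and $x_k\to\overline x$. Then the
term containing $\Sigma$ disappears in the limit, and
$\partial_t\widetilde Y=\D(\overline x,\varphi_*)\Delta\widetilde Y$, either
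on $\R^d$ or on a half-space with Neumann conditions. Diagonalizing the
matrix gives bounded solutions of heat equations with zero initial data, so
again $\widetilde Y=0$.

Both cases are contradictory. This proves \eqref{inv}, and with it
uniqueness and the last assertion. For existence, replace the data by zero
for $t\leq t_1$ and solve from time $t_1$ with zero initial datum. This
solution has finite norm, so it satisfies \eqref{inv}. We then let
$t_1\searrow0$, using \eqref{local} for compactness.
\end{proof}

\subsection{Construction of the solutions}\label{ss:fix}
Set $U^0:=(\varphi_*,\sigma_*+\Sigma)$ and
\begin{equation}\label{controls}
 u:=R(U^0)-\chi m(\varphi_*)\Delta\Sigma,\qquad
 w:=R(U^0)+\partial_t\Sigma-n(\varphi_*)\Delta\Sigma .
\end{equation}
By \eqref{Sigma}, the function $\Sigma$ is bounded and supported in
$\{|x|\leq2\sqrt t\}$, and
\[
 |\nabla\Sigma|\leq Ct^{-1/2},\qquad |\partial_t\Sigma|+|\Delta\Sigma|\leq Ct^{-1}.
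\]
It follows that $\nabla\Sigma\in L^p(Q)$ for $p<d+2$ and that
$u,w\in L^q(Q)$ for $q<1+d/2$. Also $u,w,\partial_t\Sigma$ belong to
$L^2(0,T;L^{6/5}(\Omega))\subset L^2(0,T;V^*)$. Thus $U^0$ is a weak
solution with these controls, and $U^0(0)=U_*$.

A function $U=U^0+Z$ solves \eqref{sys} with the same controls if and only
if
\begin{equation}\label{eqZ}
 \sL Z=\div F(Z)+f(Z),
\end{equation}
where $f(Z):=(R(U^0+Z)-R(U^0))(e_1-e_2)$ and
\begin{align*}
 F(Z):={}&[\D(x,\varphi_*+Z_1)-\D(x,\varphi_*)]\nabla Z
 +e_1m(\varphi_*+Z_1)\mathcal KZ_1\\
 &+[\D(x,\varphi_*+Z_1)e_2-\D(x,\varphi_*)e_2-Z_1\bb]\nabla\Sigma .
\end{align*}
We have $F(0)=0$ and $f(0)=0$. The two terms containing gradients are at
least quadratic in $Z$, and $2\omega-\frac12\geq\omega$. Hence, for every
$M$ there is $C_M$ such that, for small $T$,
\begin{equation}\label{lip}
 [F(Z)-F(\widetilde Z)]_\omega+[f(Z)-f(\widetilde Z)]_\omega
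 \leq C_M\|Z-\widetilde Z\|_\omega
\end{equation}
whenever $\|Z\|_\omega,\|\widetilde Z\|_\omega\leq M$.

Since $W$ solves \eqref{lin}, we have $\sL(\eta W)=\div F_W+f_W$, with
\[
 F_W:=-\D_*W\nabla\eta-(\D(x,\varphi_*)-\D_*)\nabla(\eta W),\qquad
 f_W:=-\D_*\nabla W\cdot\nabla\eta .
\]
As $a$ is Lipschitz, $|\D(x,\varphi_*)-\D_*|\leq C|x|$. Then \eqref{Wbound}
gives
\begin{equation}\label{res}
 \|\eta W\|_\omega+[F_W]_\omega+[f_W]_\omega\leq C .
\end{equation}

Let $c\in[0,1]$ and let $\vartheta:[0,T]\to[0,1]$ be smooth. In this section
$\vartheta\equiv1$; the general case will be used in Section~\ref{sec:con}.
We solve for $Y$ the equation
\begin{equation}\label{fix}
 \sL Y=\div\big(F(Z)-c\vartheta F_W\big)+f(Z)-c\vartheta f_W,\qquad
 Z:=c\vartheta\eta W+Y .
\end{equation}
For $T\leq1$ we have
\[
 [g]_{\gamma-1}\leq[g]_{\gamma-1/2}\leq T^{1/4}[g]_\omega,\qquad
 \|Y\|_\omega\leq\|Y\|_\gamma .
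\]
By Lemma~\ref{le:inv}, \eqref{lip} and \eqref{res}, equation \eqref{fix} is
a fixed point problem for a map that sends $\{\|Y\|_\gamma\leq1\}$ into
$\{\|Y\|_\gamma\leq CT^{1/4}\}$ with Lipschitz constant $CT^{1/4}$. Here $C$
does not depend on $c$, $\vartheta$ or $T$. We fix $T$ small and obtain a
solution of \eqref{fix} with
\begin{equation}\label{Ybound}
 |Y|\leq t^{\omega+1/4}.
\end{equation}
Covering each dyadic time interval by cylinders $Q(x,t)$ and summing, we see
that $\nabla Z\in L^6(Q)$.

For $\vartheta\equiv1$ the function $Z$ solves \eqref{eqZ}. Hence
$U^c:=U^0+Z$ is a bounded weak solution with controls \eqref{controls} and
initial datum $U_*$. For $c>c'$ and large $k$, Proposition~\ref{pr:top}(ii)
and \eqref{Ybound} give
\[
 \varphi^c-\varphi^{c'}\geq(c-c')W_1-2t^{\omega+1/4}>0\qquad\text{on }O_k .
\]
The proof of Theorem~\ref{th:nonuniq} is complete. \qed

\section{The control-to-state map}\label{sec:con}

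For $d=3$ the controls of Theorem~\ref{th:nonuniq} are square-integrable,
which yields the following characterization.

\begin{theorem}[Characterization of uniqueness]\label{th:iff}
Let $d=3$ and assume {\bf A1}--{\bf A3}. Assume also that $J*1$ is not
constant in $\Omega$, or that at least one of the mobilities is constant.
The following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
\item For every initial datum and all $u,w\in L^2(Q)$ there is at most one
weak solution.
\item For every constant initial datum and all $u,w\in L^2(Q)$ there are at
most countably many bounded weak solutions.
\item Both $m$ and $n$ are constant on $I$.
\end{enumerate}
\end{theorem}

The function $J*1$ is never constant if $J\geq0$ is nontrivial and supported
in $B_\ep$, and $\Omega$ contains a ball of radius $\ep$. Indeed, it equals
$\int J$ at the center of that ball, and it is at most $\frac12\int J$ at a
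boundary point where $\Omega$ has a supporting hyperplane. The theorem thus
covers the kernels of \cite{DRST} for every sufficiently small interaction
range.

\begin{proof}
Proposition~\ref{pr:uniq}(i) shows that (iii) implies (i), which clearly
implies (ii). If (iii) fails, choose $\varphi_*\in I$ with
$(m'(\varphi_*),n'(\varphi_*))\neq(0,0)$. If one of these two derivatives
vanishes, \eqref{rank} holds at every $x_0$. Otherwise neither mobility is
constant, so $a=J*1$ is not constant. The left-hand side of \eqref{rank} is
then a strictly monotone function of $a(x_0)$, and it is nonzero for some
$x_0\in\Omega$. In both cases {\bf B} holds. Since $2<1+d/2$,
Theorem~\ref{th:nonuniq} contradicts (ii).
\end{proof}

The last result shows that the instability is already visible for smooth
controls, along solutions that are unique.

\begin{theorem}[Failure of stability for smooth controls]\label{th:smooth}
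Assume {\bf A1}--{\bf A3} and {\bf B}, and let $T>0$, $\sigma_*\in\R$ and
$k\in\mathbb N$. There are controls $(u_j,w_j)$ and
$(\widetilde u_j,\widetilde w_j)$ in $C^\infty(\overline Q)^2$,
$j\in\mathbb N$, with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item Both sequences converge in $L^q(Q)^2$ for every $q<1+d/2$, and their
difference tends to zero in $C^k(\overline Q)^2$.
\item Each of these controls admits exactly one weak solution with initial
datum $(\varphi_*,\sigma_*)$. These solutions, denoted $U_j$ and
$\widetilde U_j$, are uniformly bounded and satisfy
\[
 \liminf_{j\to\infty}\|\varphi_j-\widetilde\varphi_j\|_{L^2(Q)}>0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
As before we may assume that $T$ is small. Take $\lambda:=k+2$ in
Section~\ref{sec:non}. Let $\vartheta_*:\R\to[0,1]$ be smooth, equal to zero
on $(-\infty,1]$ and to one on $[2,+\infty)$, and let $t_j\searrow0$. Put
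\[
 \Sigma_j:=\vartheta_*(2t/t_j)\Sigma,\qquad U_j:=(\varphi_*,\sigma_*+\Sigma_j),
\]
and define $(u_j,w_j)$ by \eqref{controls} with $\Sigma_j$ in place of
$\Sigma$. These controls are smooth and have $U_j$ as a solution. By
dominated convergence they tend to \eqref{controls} in $L^q(Q)^2$ for
$q<1+d/2$.

Now solve \eqref{fix} with $c=1$ and $\vartheta(t):=\vartheta_*(t/t_j)$, and
call $Z_j$ the resulting function $Z$. By the last assertion of
Lemma~\ref{le:inv}, the contraction preserves the functions vanishing for
$t\leq t_j$. Hence $Z_j=0$ for $t\leq t_j$, while $U_j=U^0$ for $t\geq t_j$.
Since $\sL Z_j=\div F(Z_j)+f(Z_j)+\vartheta'\eta W$, the function
$\widetilde U_j:=U_j+Z_j$ is a weak solution with the smooth controls given
by
\[
 (-\widetilde u_j,\widetilde w_j):=(-u_j,w_j)+\vartheta'\eta W .
\]
By \eqref{Wbound},
$\|\vartheta'\eta W\|_{C^k(\overline Q)}\leq Ct_j^{\omega-1-k}\to0$, which
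proves (i).

The gradients of $U_j$ and $\widetilde U_j$ lie in $L^6(Q)$, so both
solutions are unique by Proposition~\ref{pr:uniq}(ii). Finally, by
\eqref{Ybound} we have
$\widetilde\varphi_j-\varphi_j\geq\eta W_1-t^{\omega+1/4}$ for $t\geq2t_j$.
By Proposition~\ref{pr:top}(ii), the right-hand side is bounded below by a
positive constant on some nonempty open set $O\Subset Q$ that does not
depend on $j$. This proves (ii).
\end{proof}

\end{document}
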